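\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{lemma}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[thm]{Definition.}
\newtheorem{remark}[thm]{Remark.}}
\numberwithin{equation}{section}
\newcommand{\proof}[1][Proof. ]{\noindent{\it#1}}
\def\qed{\nobreak\qquad$\scriptstyle\blacksquare$\par\vspace{.2cm}}
\def\C{{\mathbb C}}\def\D{{\mathbb D}}\def\T{{\mathbb T}}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\def\CD{{\mathcal D}}\def\CE{{\mathcal E}}\def\CH{{\mathcal H}}
\def\CM{{\mathcal M}}\def\CN{{\mathcal N}}
\def\unit{{\bf 1}}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}

\begin{document}

\title{\bf Simultaneous similarity and unitary dilation of commuting operators in a type II$_1$ factor.}
\author{Claude}
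\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $T_1,\ldots,T_n$ be commuting power bounded operators in a type II$_1$ factor $(\CM,\tau)$. We show that there is an invertible operator $S$, affiliated with $\CM$, such that $ST_1S^{-1},\ldots,ST_nS^{-1}$ are contractions which dilate to commuting unitaries. If each $T_j$ by itself is similar in $\CM$ to a contraction, then $S$ can be chosen with
\[
\|S\|_q,\ \|S^{-1}\|_q\leq \kappa\,(6nq)^{n/2}\qquad\text{for all }2\leq q<\infty,
\]
where $\kappa$ is the product of the $n$ condition numbers. Thus, once such similarities are admitted, And\^o's dilation theorem holds for any finite number of operators, and the joint similarity problem has a positive answer.

The estimate rests on a theorem about one contraction and its entire commutant, in which the growth in $q$ is optimal. As an application, Schultz' spectral mapping theorem for joint Brown measures is extended, for these tuples, from polynomials to bounded holomorphic functions on the polydisc.
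\end{abstract}

\section{Introduction.}

In \cite{Sc} Schultz attached a joint Brown measure $\mu_T$ on $\C^n$ to every tuple $T=(T_1,\ldots,T_n)$ of commuting operators in a type II$_1$ factor $(\CM,\tau)$, and she proved that
\begin{equation}\label{push}
\mu_{p(T)}=p(\mu_T),\qquad p\in\C[z_1,\ldots,z_n].
\end{equation}
Her construction leaves $\CM$. The spectral subspaces from \cite{HS2} need not have bounded spectral idempotents, but such idempotents always exist in the algebra $\tilde\CM$ of operators affiliated with $\CM$. In this paper we show that the passage from $\CM$ to $\tilde\CM$ also removes the classical obstructions to a dilation theory for commuting operators.

If the $T_j$ are power bounded, then $\mu_T$ lives on the closed polydisc $\overline\D^n$. One would like to realize $T$, up to similarity, as a compression of commuting unitaries. By And\^o's theorem \cite{An} this is possible for two contractions. With bounded similarities on a general Hilbert space, each of the natural extensions fails:
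\begin{itemize}
\item a power bounded operator need not be similar to a contraction \cite{Fo};
\item two commuting operators, each similar to a contraction, need not be simultaneously similar to contractions \cite{Pi1};
\item three commuting contractions need not have a unitary dilation \cite{Par,Va}. According to the recent preprint \cite{VN}, they need not even satisfy von Neumann's inequality up to a constant, so a bounded similarity does not help.
\end{itemize}
There are positive results for finite algebras. Cassier and Fack \cite{CF}, and Cassier \cite{Ca} for commuting families, obtained similarity to unitaries when no non-zero orbit tends to $0$. Commuting power bounded matrices are simultaneously similar to contractions \cite{CM}. For $n$ commuting contractive $N\times N$ matrices, Daher's adaptation of the method of Bourgain \cite{Bo} gives von Neumann's inequality with a factor of order $(\log(N+1))^n$ (cf.\ \cite[Corollary~4.21]{Pi2}). A bound which grows with $N$ does not pass to a II$_1$ factor.

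Our main results are the following. For commuting $T_1,\ldots,T_n\in\CM$ there is an invertible $S\in\tilde\CM$ such that
\[
(ST_1S^{-1},\ldots,ST_nS^{-1})\quad\text{dilates to commuting unitaries,}
\]
provided only that the $T_j$ are power bounded (cf.\ section~5). If each $T_j$ is similar in $\CM$ to a contraction, then $S$ and $S^{-1}$ can be taken in $\bigcap_{q<\infty}L^q(\CM)$, with bounds which do not depend on $\CM$ (cf.\ section~4). For $n\geq3$ contractions the bounds are
\begin{equation}\label{intro}
\|S\|_q,\ \|S^{-1}\|_q\leq \big(6(n-2)q\big)^{(n-2)/2},\qquad 2\leq q<\infty.
\end{equation}
We do not prove any integrability of $S$ in the power bounded case, nor do we prove that the exponent in \eqref{intro} is optimal.

The heart of the paper is section~3. To a strict contraction $T\in\CM$ we attach, by an extremal problem, a positive invertible operator $Q_T\in\CM$. In the norm defined by $Q_T$, von Neumann's inequality for $T$ holds with constant $1$ for all polynomials \emph{whose coefficients commute with $T$}. Using the trace we prove that
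\[
\|Q_T\|_q,\ \|Q_T^{-1}\|_q\leq 12q,\qquad 1\leq q<\infty,
\]
and this linear growth cannot be improved. The new norm respects the whole commutant of $T$, so the construction can be repeated for one operator after another.

Several ingredients are borrowed. Factorizing Fej\'er kernels to estimate functions of operators goes back to Peller \cite{Pe}. Inserting one variable at a time into a polynomial with operator coefficients is the method of Daher, Pisier and Hartz (\cite[Chapter~4]{Pi2}, \cite{Ha}). Quotient norms of the type used for $Q_T$ appear in the proof of Paulsen's similarity theorem \cite[Chapter~9]{Pau}. Section~5 uses Rota's model \cite{Ro} and an averaging argument as in \cite{CF,Ca}.

Finally, in section~6 we extend \eqref{push} to $H^\infty(\D^n)$. Section~2 contains the results which we quote and two simple lemmas.

\section{Dilation norms in $\tilde\CM$.}

Let $\CM\subseteq B(\CH)$ be a von Neumann algebra with a faithful, normal, tracial state $\tau$. The closed, densely defined operators affiliated with $\CM$ form a $*$-algebra $\tilde\CM$, in which every injective element is invertible. We put $\|X\|_q=\tau(|X|^q)^{1/q}$, and we use H\"older's inequality, complex interpolation and singular value functions as in \cite{FK,PX}.

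The Fuglede--Kadison determinant $\Delta(X)=\exp\tau(\log|X|)$ is multiplicative on the algebra
\[
\CM^\Delta=\{X\in\tilde\CM\,|\,\tau(\log^+|X|)<\infty\}.
\]
Every $X\in\CM^\Delta$ has a Brown measure $\mu_X$, determined by
\[
\log\Delta(X-\lambda\unit)=\int_\C\log|z-\lambda|\,d\mu_X(z),\qquad\lambda\in\C
\]
(cf.\ \cite{Br,HS1}). Hence $\mu_{SXS^{-1}}=\mu_X$ when $S,S^{-1}\in\CM^\Delta$. From the same sources we need, for $X\in\CM$, the Weyl inequality
\begin{equation}\label{weyl}
\int_\C|z|^2\,d\mu_X(z)\leq\|X\|_2^2,
\end{equation}
and, for an $X$-invariant projection $P\in\CM$, the formula
\begin{equation}\label{split}
\mu_X=\tau(P)\mu_{PXP}+\tau(P^\bot)\mu_{P^\bot XP^\bot}.
\end{equation}
The measures on the right are computed in the two corners of $\CM$.

\begin{thm}\label{known}{\rm\cite{HS2,Sc}} Let $\CM$ be a type II$_1$ factor, and let $T_1,\ldots,T_n\in\CM$ commute.
\begin{itemize}
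\item[(i)] For Borel sets $B\subseteq\C$ there are idempotents $e_{T_j}(B)\in\tilde\CM$ which are additive in $B$, commute with each other and with $T_1,\ldots,T_n$, and satisfy $e_{T_j}(\C)=\unit$. The range projection $P_{T_j}(B)$ of $e_{T_j}(B)$ has trace $\mu_{T_j}(B)$.
\item[(ii)] The range projection of $\prod_je_{T_j}(B_j)$ is $P=\bigwedge_jP_{T_j}(B_j)$. It is invariant for each $T_j$, and if $P\neq0$, then $\mu_{PT_jP}$ is concentrated on $B_j$.
\item[(iii)] The joint Brown measure $\mu_T$ is determined by the numbers $\Delta(\sum_j\alpha_jT_j-\unit)$, $\alpha\in\C^n$, and it satisfies \eqref{push}.
\end{itemize}
\end{thm}

A commuting tuple $T$ in $\CM$ is called \emph{dilatable} if there are commuting unitaries $U_1,\ldots,U_n$ on a Hilbert space containing $\CH$ such that $T^\alpha=P_\CH U^\alpha|_\CH$ for all $\alpha\in\N_0^n$. By Arveson's theorem (\cite{Ar}, \cite[Chapter~7]{Pau}), this is equivalent to
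\begin{equation}\label{arv}
\|p(T)\|\leq\|p\|_\infty:=\sup_{z\in\overline\D^n}\|p(z)\|,\qquad p\in M_d(\C[z_1,\ldots,z_n]),\ d\in\N.
\end{equation}
When an operator $Q$ occurs together with $d\times d$ matrices, it stands for $\unit_d\otimes Q$.

\begin{definition} A \emph{dilation norm} for $T$ is a positive invertible $Q\in\tilde\CM$ such that $p(T)^*Qp(T)\leq\|p\|_\infty^2Q$ for all matrix polynomials $p$.
\end{definition}

\begin{lemma}\label{norm} Let $S\in\tilde\CM$ be invertible. Then $S^*S$ is a dilation norm for $T$ if and only if the operators $ST_jS^{-1}$ belong to $\CM$ and form a dilatable tuple.
\end{lemma}

\proof Put $X=Sp(T)S^{-1}=p(STS^{-1})$. The defining inequality is equivalent to $X^*X\leq\|p\|_\infty^2\unit$, which says that $X$ is bounded with norm at most $\|p\|_\infty$. Now apply \eqref{arv}.\qed

\begin{lemma}\label{limit} Let $(Q_k)$ be a sequence of positive invertible elements of $\CM$ with $\|Q_k^{\pm1}\|_q\leq c(q)<\infty$ for $1\leq q<\infty$. Then there is a positive invertible $Q\in\tilde\CM$ with $\|Q^{\pm1}\|_q\leq c(q)$ for these $q$, and with the following property. If $X_k\to X$ in norm in $M_d(\CM)$ and $X_k^*Q_kX_k\leq Q_k$ for all $k$, then $X^*QX\leq Q$.
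\end{lemma}

\proof Along a subsequence, $Q_k\to Q$ and $Q_k^{-1}\to Q'$ weakly in $L^2(\CM)$. The positive cone and the sets $\{\|\cdot\|_q\leq c(q)\}$ are convex and closed in $L^2$, hence weakly closed. This gives $X^*QX\leq Q$ and $\|Q\|_q,\|Q'\|_q\leq c(q)$. It also gives
\[
\begin{pmatrix}Q&\unit\\ \unit&Q'\end{pmatrix}\geq0,
\]
since the corresponding matrices formed from $Q_k$ and $Q_k^{-1}$ are positive. Testing on the column with entries $-(Q+\eps)^{-1}$ and $\unit$, we obtain $(Q+\eps)^{-1}\leq Q'$ for all $\eps>0$. Thus $Q$ is injective and $\|Q^{-1}\|_q\leq c(q)$.\qed

\section{A norm associated with a contraction $T\in\CM$.}

For a polynomial $F(z)=\sum_sF_sz^s$ with coefficients in $M_d(\CM)$ we put $F(T)=\sum_sF_sT^s$ and $\|F\|_\infty=\sup_{|z|=1}\|F(z)\|$. This section is devoted to the following theorem.

\begin{thm}\label{one} Let $T\in\CM$ be a contraction. There is a positive invertible $Q\in\tilde\CM$ such that
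\begin{equation}\label{12q}
\|Q\|_q\leq12q,\qquad\|Q^{-1}\|_q\leq12q,\qquad1\leq q<\infty,
\end{equation}
and such that for every polynomial $F$ whose coefficients commute with $T$,
\begin{equation}\label{opcoef}
F(T)^*QF(T)\leq\|F\|_\infty^2\,Q.
\end{equation}
If $\|T\|<1$, one may take for $Q$ the operator $Q_T\in\CM$ defined in \eqref{QT} below.
\end{thm}

The idea is to write a vector as $\sum_kT^kx_k$ and to measure the representation on all dyadic scales. Then \eqref{opcoef} holds for formal reasons, and a duality reduces \eqref{12q} to finding one good representation.

Let $T\in\CM$ have spectral radius less than $1$. Throughout, $L$ runs through $\{1,2,4,8,\ldots\}$. For $x\in\ell^1(\N_0,\CH)$, extended by $x_k=0$ for $k<0$, put
\[
x(T)=\sum_{k\geq0}T^kx_k,\qquad(H_L^Tx)_i=\sum_{a=0}^{L-1}T^ax_{i+a},\quad i\in\Z.
\]
For a positive invertible $P\in\CM$ let
\[
\CE_{T,P}(x)=\frac12\sum_L\frac1L\sum_{i\in\Z}\|P^{1/2}(H_L^Tx)_i\|^2.
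\]
Since $\sum_a\|T^a\|<\infty$, this is at most a constant times $\sum_k\|x_k\|^2$. A quotient of a Hilbertian seminorm is Hilbertian, so
\begin{equation}\label{QT}
\<Q_T(P)\xi,\xi\>=\inf\{\CE_{T,P}(x)\,|\,x(T)=\xi\},\qquad\xi\in\CH,
\end{equation}
defines a bounded positive operator $Q_T(P)$. The right-hand side is invariant under the unitaries of $\CM'$, whence $Q_T(P)\in\CM$. We write $\CE_T=\CE_{T,\unit}$ and $Q_T=Q_T(\unit)$.

\begin{lemma}\label{formal} With $T$ and $P$ as above:
\begin{itemize}
\item[(i)] If $\kappa^{-1}\unit\leq P\leq\kappa\unit$, then $\kappa^{-1}Q_T\leq Q_T(P)\leq\kappa Q_T$.
\item[(ii)] $Q_T(P)=P^{1/2}Q_{T'}P^{1/2}$, where $T'=P^{1/2}TP^{-1/2}$.
\item[(iii)] If the coefficients of $F$ commute with $T$, and $F(z)^*PF(z)\leq P$ for $|z|=1$, then $F(T)^*Q_T(P)F(T)\leq Q_T(P)$.
\item[(iv)] $Q_T$ is invertible in $\CM$, and $Q_T^{-1}\leq Q_{T^*}$.
\end{itemize}
\end{lemma}

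\proof (i) is clear, and (ii) follows by substituting $P^{1/2}x_k$ for $x_k$.

(iii) The construction respects finite direct sums, so we may work on $\CH^d$. For the convolution $(F*x)_k=\sum_sF_sx_{k-s}$, the commutation hypothesis gives
\[
(F*x)(T)=F(T)x(T),\qquad H_L^T(F*x)=F*(H_L^Tx).
\]
By Plancherel's theorem, $\CE_{T,P}(F*x)\leq\CE_{T,P}(x)$. Take the infimum over $x$.

(iv) For $s\geq0$ let $N_L(s)$ be the number of pairs $0\leq a,b<L$ with $a+b=s$, so that $N_L(s)=\max\{0,L-|s+1-L|\}$. Choose $J$ with $2^J\leq s+1<2^{J+1}$. Only $L\geq2^J$ contribute to the following sum:
\[
\sum_L\frac{N_L(s)}L=\Big(2-\frac{s+1}{2^J}\Big)+\sum_{L>2^J}\frac{s+1}L=2.
\]
For $x,y\in\ell^1(\N_0,\CH)$ we therefore have
\begin{align*}
\frac12\sum_L\frac1L\sum_{i\in\Z}\<(H_L^Tx)_i,(H_L^{T^*}y)_{-i}\>
&=\frac12\sum_L\sum_{k,m\geq0}\frac{N_L(k+m)}L\<T^{k+m}x_k,y_m\>\\
&=\<x(T),y(T^*)\>.
\end{align*}
The Cauchy--Schwarz inequality gives
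\[
|\<\xi,\eta\>|^2\leq\<Q_T\xi,\xi\>\<Q_{T^*}\eta,\eta\>,\qquad\xi,\eta\in\CH.
\]
With $\eta=\xi$ this shows that $Q_T$ is bounded below. With $\xi=Q_T^{-1}\eta$ it gives $Q_T^{-1}\leq Q_{T^*}$.\qed

Assume from now on that $\|T\|<1$, and define for $l,m\geq1$
\[
V_l=(T^*)^{l-1}(\unit-T^*T)T^{l-1},\qquad W_m=T^{m-1}(\unit-TT^*)(T^*)^{m-1}.
\]
These operators are positive, their norms decay exponentially, and
\begin{equation}\label{sums}
\sum_{l>a}V_l=(T^*)^aT^a\quad(a\geq0),\qquad\sum_{m\geq1}W_m=\unit.
\end{equation}
One may think of $l$ as the number of steps which a vector survives under $T$, and of $m$ as the number of steps since it appeared. The trace forces the two to be comparable on average. This is where finiteness of $\CM$ is used.

\begin{lemma}\label{transport} Let $1\leq q<\infty$ and $\theta=\frac1{2q}$. Put $Y=\sum_ll^\theta V_l$ and $Y'=\sum_mm^{-\theta}W_m$. Then
\[
\|Y^{1/2}(Y')^{1/2}\|_{2q}^2\leq2^{1/q}.
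\]
\end{lemma}

\proof By the trace property, $\tau(V_lW_m)=c_{l+m-1}$, where
\[
c_N=\tau\big((\unit-T^*T)T^{N-1}(\unit-TT^*)(T^*)^{N-1}\big)\geq0.
\]
Summing over $l$ and $m$ gives $\sum_NNc_N=1$. Let $A=\sum_ll^{1/2}V_l$ and $B=\sum_mm^{-1/2}W_m$. Then
\[
\tau(AB)=\sum_Nc_N\sum_{l+m=N+1}\Big(\frac lm\Big)^{1/2}\leq\sum_Nc_NN^{1/2}\sum_{m=1}^Nm^{-1/2}\leq2.
\]
Both $A\geq\unit$ and $B\geq W_1$ are invertible. The function $z\mapsto A^{z/2}B^{z/2}$ has operator norm $1$ on ${\rm Re}\,z=0$ and $L^2$-norm $\tau(AB)^{1/2}$ on ${\rm Re}\,z=1$. Interpolation at $z=1/q$ gives
\[
\|A^\theta B^\theta\|_{2q}^2\leq2^{1/q}.
\]
The function $t\mapsto t^{1/q}$ is operator concave. By \eqref{sums} and the operator Jensen inequality, $Y\leq A^{2\theta}$ and $Y'\leq B^{2\theta}$. (For $Y$, replace $l$ by $\min\{l,N\}$ and let $N\to\infty$.) Hence $Y^{1/2}A^{-\theta}$ and $B^{-\theta}(Y')^{1/2}$ are contractions, and the lemma follows.\qed

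\begin{lemma}\label{test} For $1\leq a<L$ put $\varphi_{L,a}(m)=\min\{1,\frac{L-a}m\}$ and $\Phi_{L,a}=\sum_m\varphi_{L,a}(m)W_m$. Then
\[
Q_T\leq2\cdot\unit+\frac12\sum_L\frac1L\sum_{a=1}^{L-1}\Phi_{L,a}(T^*)^aT^a\Phi_{L,a}.
\]
\end{lemma}

\proof Let $D=(\unit-TT^*)^{1/2}$. Given $\xi\in\CH$, put
\[
\eta_m=D(T^*)^{m-1}\xi,\qquad x_k=\sum_{m>k}\frac1m\,T^{m-1-k}D\eta_m\quad(k\geq0).
\]
Then $\sum_k\|x_k\|\leq\sum_m\|\eta_m\|<\infty$. By \eqref{sums}, $\sum_m\|\eta_m\|^2=\|\xi\|^2$ and $x(T)=\sum_mW_m\xi=\xi$. Moreover,
\[
(H_L^Tx)_i=\sum_{m>\max\{i,0\}}\frac{\nu(i,m)}m\,T^{m-1-i}D\eta_m,
\]
where $\nu(i,m)$ is the number of integers $0\leq b<L$ with $0\leq i+b<m$.

Let $i\geq0$. We have $\nu(i,m)\leq\min\{L,m\}$, and the row $(D,TD,T^2D,\ldots)$ is a contraction by \eqref{sums}. Therefore
\[
\|(H_L^Tx)_i\|^2\leq\sum_{m>i}\frac{\min\{L,m\}^2}{m^2}\|\eta_m\|^2,
\]
and so
\[
\sum_L\frac1L\sum_{i\geq0}\|(H_L^Tx)_i\|^2\leq\sum_m\|\eta_m\|^2\sum_L\min\Big\{\frac Lm,\frac mL\Big\}\leq4\|\xi\|^2.
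\]
If $i=-a$ with $1\leq a<L$, then $\nu(i,m)=\min\{m,L-a\}$, so $(H_L^Tx)_i=T^a\Phi_{L,a}\xi$. If $i\leq-L$, then $(H_L^Tx)_i=0$. Since $\<Q_T\xi,\xi\>\leq\CE_T(x)$, the lemma follows.\qed

\proof[Proof of Theorem~\ref{one}. ] Suppose first that $\|T\|<1$. Then $Q_T$ satisfies \eqref{opcoef} by Lemma~\ref{formal}~(iii). By Lemma~\ref{formal}~(iv) it suffices to prove $\|Q_T\|_q\leq12q$, since the same bound then holds for $T^*$.

Let $\theta\leq\frac12$, $Y$ and $Y'$ be as in Lemma~\ref{transport}. By \eqref{sums}, $(T^*)^aT^a\leq a^{-\theta}Y$ for $a\geq1$. Hence Lemma~\ref{test} gives
\begin{equation}\label{QR}
Q_T\leq2\cdot\unit+\tfrac12R,\qquad R=\sum_L\sum_{a=1}^{L-1}L^{-1}a^{-\theta}\,\Phi_{L,a}Y\Phi_{L,a}.
\end{equation}
We factor $R$ through $\CN=\CM\,\overline\otimes\,B(\ell^2(\N))$, equipped with the trace $\tau\otimes{\rm Tr}$. Consider the rows
\[
w=(W_m^{1/2})_{m\geq1},\qquad u=(m^{-\theta/2}W_m^{1/2})_{m\geq1},
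\]
so that $ww^*=\unit$ and $uu^*=Y'$. Let $b_{L,a}\in\CN$ be the diagonal matrix with scalar entries
\[
b_{L,a}(m)=(L^{-1}a^{-\theta}m^\theta)^{1/2}\varphi_{L,a}(m).
\]
Then $ub_{L,a}w^*=(L^{-1}a^{-\theta})^{1/2}\Phi_{L,a}$, and thus
\[
R=w\,\Psi(u^*Yu)\,w^*,\qquad\text{where}\quad\Psi(X)=\sum_{L,a}b_{L,a}Xb_{L,a}.
\]
Since $\sum_{a=1}^{L-1}a^{-\theta}\leq2L^{1-\theta}$ and $\varphi_{L,a}(m)\leq\min\{1,L/m\}$, we have for every $m$
\begin{align*}
\sum_{L,a}b_{L,a}(m)^2&\leq2\sum_{L<m}\Big(\frac Lm\Big)^{2-\theta}+2\sum_{L\geq m}\Big(\frac mL\Big)^\theta\\
&\leq\frac2{1-2^{-3/2}}+\frac2{1-2^{-\theta}}\ \leq\ \frac5\theta\ =\ 10q.
\end{align*}
In the last step we used that $1-2^{-\theta}\geq(2-\sqrt2)\theta$ for $0<\theta\leq\frac12$. It follows that $\Psi$ has norm at most $10q$ on $\CN$ and on $L^1(\CN)$, and hence on $L^q(\CN)$. By Lemma~\ref{transport},
\[
\|R\|_q\leq10q\,\|u^*Yu\|_q=10q\,\|Y^{1/2}(Y')^{1/2}\|_{2q}^2\leq20q.
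\]
Now \eqref{QR} gives $\|Q_T\|_q\leq2+10q\leq12q$.

For an arbitrary contraction $T$, choose $r_k\nearrow1$ and apply Lemma~\ref{limit} to $Q_k=Q_{r_kT}$, with $X_k=F(r_kT)$ for $\|F\|_\infty\leq1$.\qed

\begin{remark} The growth in \eqref{12q} is optimal in every type II$_1$ factor. The example is a finite version of the Hilbert matrix example in \cite[Section~2]{Ha}. Let $T\in M_N(\C)\subseteq\CM$ be the nilpotent Jordan block, and let
\[
F(z)=\frac1\pi\sum_{k=0}^{N-1}\frac{z^k}{k+1}\,T^{N-1-k}.
\]
After the order of the rows is reversed, the entries of $F(z)$ are dominated in modulus by those of $\frac1\pi\big(\frac1{i+j+1}\big)_{i,j\geq0}$. So $\|F\|_\infty\leq1$ by Hilbert's inequality. On the other hand, $F(T)=\frac1\pi\big(\sum_{k=1}^N\frac1k\big)T^{N-1}$. Take $N=\lfloor e^q\rfloor$. By H\"older's inequality, every $Q$ satisfying \eqref{opcoef} has
\[
\|Q\|_q^{1/2}\|Q^{-1}\|_q^{1/2}\geq\|F(T)\|_q\geq\frac{\log(N+1)}{\pi N^{1/q}}\geq\frac q{\pi e}.
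\]
\end{remark}

\section{Commuting operators which are similar to contractions.}

We now apply Theorem~\ref{one} repeatedly. As before, $\CM$ need not be a factor.

\begin{thm}\label{main} Let $T_1,\ldots,T_n\in\CM$ commute. Suppose there are invertible $R_j\in\CM$ with $\|R_jT_jR_j^{-1}\|\leq1$, and put $\kappa=\prod_j\|R_j\|\|R_j^{-1}\|$. Then there is a positive invertible $S\in\tilde\CM$ such that $(ST_1S^{-1},\ldots,ST_nS^{-1})$ is a dilatable tuple in $\CM$, and such that, with $m=n$,
\begin{equation}\label{bound}
\|S\|_q,\ \|S^{-1}\|_q\leq\kappa\,(6mq)^{m/2},\qquad2\leq q<\infty.
\end{equation}
If $n\geq3$ and the $T_j$ are contractions, one may take $\kappa=1$ and $m=n-2$.
\end{thm}

\proof Fix $0<r<1$. We first treat the tuple $rT$, which we again call $T$. Let $\kappa_j=\|R_j\|\|R_j^{-1}\|$. Say that a commuting tuple $T$ has property $({\rm D}_k)$ if $(T_1,\ldots,T_k)$ is dilatable, and if for each $j>k$ there is $P_j\in\CM$ with
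\begin{equation}\label{Pj}
\kappa_j^{-1}\unit\leq P_j\leq\kappa_j\unit,\qquad T_j^*P_jT_j\leq r^2P_j.
\end{equation}
Our tuple has $({\rm D}_0)$, with $P_j$ a scalar multiple of $R_j^*R_j$.

Suppose that $T$ has $({\rm D}_k)$ for some $k<n$. Then $X=T_{k+1}$ has spectral radius at most $r$. Put $S_{k+1}=Q_X^{1/2}$, which is invertible in $\CM$. We claim that $S_{k+1}TS_{k+1}^{-1}$ has $({\rm D}_{k+1})$.

Let $p$ be a matrix polynomial in $k+1$ variables with $\|p\|_\infty\leq1$. The polynomial $F(z)=p(T_1,\ldots,T_k,z)$ has coefficients which commute with $X$, and $\|F\|_\infty\leq1$ by $({\rm D}_k)$. By Lemma~\ref{formal}~(iii), $Q_X$ is a dilation norm for $(T_1,\ldots,T_{k+1})$. For $j>k+1$, the same lemma applied to the constant polynomial $r^{-1}T_j$ gives
\[
T_j^*Q_X(P_j)T_j\leq r^2Q_X(P_j).
\]
By Lemma~\ref{formal}~(i), the operator $S_{k+1}^{-1}Q_X(P_j)S_{k+1}^{-1}$ therefore satisfies \eqref{Pj} for $S_{k+1}T_jS_{k+1}^{-1}$. Together with Lemma~\ref{norm} this proves the claim.

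To estimate $S_{k+1}$, let $P=P_{k+1}$ and $X'=P^{1/2}XP^{-1/2}$, so that $\|X'\|\leq r$. By Lemma~\ref{formal}~(i) and~(ii),
\[
Q_X\leq\kappa_{k+1}P^{1/2}Q_{X'}P^{1/2},\qquad Q_X^{-1}\leq\kappa_{k+1}P^{-1/2}Q_{X'}^{-1}P^{-1/2}.
\]
Theorem~\ref{one} gives $\|Q_X^{\pm1}\|_q\leq12\kappa_{k+1}^2q$, that is,
\[
\|S_{k+1}^{\pm1}\|_s\leq\kappa_{k+1}(6s)^{1/2},\qquad2\leq s<\infty.
\]

After $n$ steps, $S_{(r)}=S_n\cdots S_1$ conjugates $rT$ to a dilatable tuple. H\"older's inequality with $s=nq$ shows that $S_{(r)}$ satisfies \eqref{bound}. If the $T_j$ are contractions, then $({\rm D}_2)$ holds with all $\kappa_j=1$ by And\^o's theorem, and only $n-2$ steps are needed.

Finally, let $r\nearrow1$ along a sequence and apply Lemma~\ref{limit} to the operators $S_{(r)}^*S_{(r)}$. Since $p(rT)\to p(T)$ in norm, we obtain a dilation norm $Q$ for the original tuple, and $S=Q^{1/2}$ satisfies \eqref{bound}.\qed

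In particular, von Neumann's inequality holds up to a constant outside a single exceptional subspace of arbitrarily small dimension. This subspace depends neither on the polynomial nor on its matrix size.

\begin{cor}\label{egorov} In the situation of Theorem~\ref{main}, for every $q\geq2$ there is a projection $E\in\CM$ with $\tau(E^\bot)\leq2e^{-q}$ such that
\[
\|Ep(T)E\|\leq e^2\kappa^2(6mq)^m\|p\|_\infty
\]
for all matrix polynomials $p$.
\end{cor}

\proof Let $t=e\kappa(6mq)^{m/2}$, and let $E$ be the spectral projection of $S$ for $[t^{-1},t]$. Chebyshev's inequality gives $\tau(E^\bot)\leq2e^{-q}$. Moreover, $Ep(T)E=(ES^{-1})\,p(STS^{-1})\,(SE)$ has norm at most $t^2\|p\|_\infty$.\qed

If $\CM=M_N(\C)$ and $q>\log2N$, then $E=\unit$. Thus Theorem~\ref{main} contains polylogarithmic bounds of the kind mentioned in the introduction.

\begin{remark} In the hyperfinite II$_1$ factor, $S$ and $S^{-1}$ cannot always be bounded, even for three contractions. Indeed, von Neumann's inequality for triples fails with every constant \cite{VN}, and it can be tested on matrices \cite{Kn}. A direct sum of matrix counterexamples embeds in the hyperfinite factor and is not boundedly similar to a dilatable tuple.
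\end{remark}

\begin{remark} The bounds must grow with $n$. Let $a_1,\ldots,a_k$ be the creation operators on the exterior algebra of $\C^k$. The $k^2$ contractions $T_{ij}=a_i\otimes a_j\in M_{4^k}(\C)$ commute. For $p=\det(z_{ij})$ we have
\[
p(T)=k!\,(a_1\cdots a_k)\otimes(a_1\cdots a_k),
\]
so $\|p(T)\|_1=k!\,4^{-k}$, whereas $\|p\|_\infty\leq k^{k/2}$ by Hadamard's inequality. Hence every $S$ which makes $T$ dilatable has $\|S\|_2\|S^{-1}\|_2\geq k!\,4^{-k}k^{-k/2}$, and this tends to infinity with $k$.
\end{remark}

\section{Commuting power bounded operators.}

For the rest of the paper $\CM$ is a type II$_1$ factor. Using the unbounded idempotents of Theorem~\ref{known}, we prove:

\begin{thm}\label{power} Let $T_1,\ldots,T_n\in\CM$ be commuting power bounded operators. Then there is an invertible $S\in\tilde\CM$ such that $(ST_1S^{-1},\ldots,ST_nS^{-1})$ is a dilatable tuple in $\CM$.
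\end{thm}

The spectrum of an operator can be much larger than the support of its Brown measure. We need to know that the Brown measure nevertheless governs the orbits of a dense set of vectors.

\begin{lemma}\label{decay} Let $X\in\CM$ with $\mu_X$ supported in $\{|z|\leq\rho\}$, and let $s>\rho$. Then the vectors $\xi$ with $\sup_ks^{-k}\|X^k\xi\|<\infty$ are dense in $\CH$.
\end{lemma}

\proof Since $\Delta(X-\lambda\unit)>0$ for almost all $\lambda$, we can choose such a $\lambda$ with $\rho+2|\lambda|<s$. Put $Z=(X-\lambda\unit)/(s-|\lambda|)$. Then $Z^{-1}\in\CM^\Delta$, and $\mu_Z$ is supported in a disc of radius less than $1$ about $0$. If $(Z^k\xi)$ is bounded, then so is $(s^{-k}X^k\xi)$, by the binomial formula. It therefore suffices to show that
\[
\CD=\Big\{\xi\in\CH\,\Big|\,\sum_{k\geq0}\|Z^k\xi\|^2<\infty\Big\}
\]
is dense. The projection $P$ onto $\overline\CD$ belongs to $\CM$ and is $Z$-invariant. Suppose that $E=P^\bot\neq0$, and put
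\[
\Lambda_m=\sum_{k=0}^m(Z^*)^kZ^k,\quad G_m=E\Lambda_m^{-1}E,\quad J_m=\Lambda_m^{-1/2}G_m^{-1/2},\quad Y_m=\Lambda_m^{-1/2}J_m.
\]
Here and below, inverses of elements of a corner are taken in that corner. We have $J_m^*J_m=E$, $\|Y_m\|\leq1$ and $G_{m+1}\leq G_m$.

We first show that $\|Y_m\|_2\to0$. The subspaces $\Lambda_m^{-1/2}E(\CH)$ and $\Lambda_m^{1/2}P(\CH)$ are orthogonal complements. Hence $J_mJ_m^*=\unit-\Lambda_m^{1/2}(P\Lambda_mP)^{-1}\Lambda_m^{1/2}$, and so
\begin{equation}\label{YY}
Y_mY_m^*=\Lambda_m^{-1}-(P\Lambda_mP)^{-1}.
\end{equation}
For $\eta\in\CH$,
\[
\<\Lambda_m^{-1}\eta,\eta\>=\max_{\|\xi\|\leq\|\eta\|}\big(2\,{\rm Re}\<\xi,\eta\>-\<\Lambda_m\xi,\xi\>\big),
\]
and $\<(P\Lambda_mP)^{-1}\eta,\eta\>$ is the same maximum with $\xi$ restricted to $P(\CH)$. The functions being maximized are weakly upper semicontinuous and decrease with $m$. By weak compactness, in both cases the maxima converge to the maximum of the limit function. That function is $-\infty$ outside $\CD\subseteq P(\CH)$, so the two limits agree. Thus the two decreasing sequences in \eqref{YY} have the same strong limit, and $\|Y_m\|_2\to0$.

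Next, $\Lambda_{m+1}=\unit+Z^*\Lambda_mZ$ gives
\[
Z\Lambda_{m+1}^{-1}Z^*=\Lambda_m^{-1/2}(\unit+K_m)^{-1}\Lambda_m^{-1/2},\qquad K_m=|Z^{-1}\Lambda_m^{-1/2}|^2.
\]
Let $Z_0=EZE=EZ$. Compressing by $E$ and using operator convexity of the inverse, we find that
\begin{align*}
Z_0G_{m+1}Z_0^*&=G_m^{1/2}J_m^*(\unit+K_m)^{-1}J_mG_m^{1/2}\\
&\geq G_m^{1/2}\big(E+|Z^{-1}Y_m|^2\big)^{-1}G_m^{1/2}.
\end{align*}
(If $K_m$ is unbounded, apply convexity to its bounded truncations and pass to the limit.) Take determinants in $E\CM E$. Since $0<\Delta(G_{m+1})\leq\Delta(G_m)$,
\[
2\tau(E)\log\Delta(Z_0)\geq-\tau\big(\log(\unit+|Z^{-1}Y_m|^2)\big).
\]
Now $Z^{-1}Y_m\to0$ in measure, and its singular value function is dominated by that of $Z^{-1}\in\CM^\Delta$. By dominated convergence the right-hand side tends to $0$, so $\Delta(Z_0)\geq1$. But by \eqref{split}, $\mu_{Z_0}$ is supported in a disc of radius less than $1$ about $0$, so $\Delta(Z_0)<1$. This contradiction shows that $E=0$.\qed

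\begin{cor}\label{expdecay} If $X\in\CM$ and $\mu_X(\D)=1$, then the vectors $\xi$ for which $\|X^k\xi\|$ tends to $0$ exponentially form a dense subspace of $\CH$.
\end{cor}

\proof The projections $P_X(\rho\overline\D)$ increase to $\unit$ as $\rho\nearrow1$. Apply Lemma~\ref{decay} in the corresponding corners, with $\rho<s<1$.\qed

\proof[Proof of Theorem~\ref{power}. ] By Lemma~\ref{norm} we must find a dilation norm for $T$. Choose $K$ with $\|T^\alpha\|\leq K$ for all $\alpha\in\N_0^n$.

\emph{Step 1: separating the circle from the disc.} Each $\mu_{T_j}$ lives on $\overline\D$. For $I\subseteq\{1,\ldots,n\}$ let
\[
e_I=\prod_{j\in I}e_{T_j}(\T)\prod_{j\notin I}e_{T_j}(\D),
\]
and let $P_I$ be its range projection. By Theorem~\ref{known}, $\sum_Ie_I=\unit$. Suppose that for each $I$ with $P_I\neq0$ the tuple $TP_I$ in $P_I\CM P_I$ has a dilation norm $Q_I$. Put $Q=\sum_Ie_I^*Q_Ie_I$. Since $e_Ip(T)=p(T)P_Ie_I$, we get $p(T)^*Qp(T)\leq\|p\|_\infty^2Q$. If $F$ is the kernel projection of $Q$, then $e_IF=0$ for all $I$, so $F=0$. Thus $Q$ is a dilation norm for $T$.

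We may therefore assume, after reordering, that $\mu_{T_j}(\T)=1$ for $j\leq k$ and $\mu_{T_j}(\D)=1$ for $j>k$.

\emph{Step 2: making $T_1,\ldots,T_k$ unitary.} Let $A_N$ be the average of $(T^\alpha)^*T^\alpha$ over $\alpha\in\{0,\ldots,N-1\}^k\times\{0\}^{n-k}$, and let $A\in\CM$ be a $\sigma$-weak cluster point of $(A_N)$. Then
\[
T_j^*AT_j=A\quad(j\leq k),\qquad(T^\beta)^*AT^\beta\leq K^2A\quad(\beta\in\N_0^n).
\]
For $\eps>0$ the function $X\mapsto\tau(\log(X+\eps\unit))$ is concave and $\|\cdot\|_2$-continuous on bounded sets of positive operators. Hence it is $\sigma$-weakly upper semicontinuous on such sets. It is non-negative at each term of the average, because $\Delta(T_j)=1$ for $j\leq k$. So it is non-negative at $A$. Letting $\eps\to0$ we get $\Delta(A)\geq1$, and in particular $A^{-1}\in\CM^\Delta$.

Replace $T$ by $A^{1/2}TA^{-1/2}$. The new tuple lies in $\CM$, it has the same bound $K$, and its entries have the same Brown measures as before. Its first $k$ entries are isometries, hence unitaries. A dilation norm $Q$ for the new tuple gives the dilation norm $A^{1/2}QA^{1/2}$ for the old one.

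\emph{Step 3: the remaining operators.} Let $\beta$ range over $\{0\}^k\times\N_0^{n-k}$, and define
\[
C\xi=(T^\beta\xi)_\beta\in\ell^2(\N_0^{n-k},\CH)
\]
on the subspace $\CD$ of those $\xi$ for which this family is square summable. Then $C$ is closed, $\|C\xi\|\geq\|\xi\|$, and $\CD$ is invariant under every $T_j$.

For $j>k$ let $\CD_j$ be the dense subspace obtained by applying Corollary~\ref{expdecay} to $T_j$. Each $\CD_j$ is $\CM'$-invariant, and a finite intersection of dense $\CM'$-invariant subspaces is dense (cf.\ \cite[Theorem~2.9]{Sc}). Since $\|T^\beta\xi\|\leq K\min_{j>k}\|T_j^{\beta_j}\xi\|$, we have $\bigcap_{j>k}\CD_j\subseteq\CD$. So $\CD$ is dense, and $S=|C|$ belongs to $\tilde\CM$. Its inverse is bounded and has range $\CD$.

On $\CD$ we have $CT_j=B_jC$. Here $B_j$ is the backward shift in the coordinate $\beta_j$ if $j>k$, and $B_j$ is the unitary $T_j$ acting entrywise if $j\leq k$. The tuple $(B_1^*,\ldots,B_n^*)$ extends to commuting unitaries on $\ell^2(\Z^{n-k},\CH)$, so $B$ satisfies \eqref{arv}. Thus for every $d\times d$ matrix polynomial $p$ and $\xi\in\CD^d$,
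\[
\|Sp(T)\xi\|=\|p(B)C\xi\|\leq\|p\|_\infty\|S\xi\|.
\]
This shows that $STS^{-1}$ is dilatable.\qed

\section{Bounded holomorphic functions of commuting operators.}

We return to the joint Brown measure. The functions in the next theorem need not be defined on the spectrum of $T$, which may reach the boundary of the polydisc.

\begin{thm}\label{Hinf} Let $T$ be as in Theorem~\ref{main}, and suppose that $\mu_T(\D^n)=1$. The polynomial calculus extends uniquely to a homomorphism
\[
H^\infty(\D^n)\to\bigcap_{q<\infty}L^q(\CM):\ f\mapsto f(T)
\]
which takes bounded, pointwise convergent sequences to sequences converging in every $L^q(\CM)$, $q<\infty$. Moreover,
\begin{equation}\label{pushH}
\mu_{f(T)}=f(\mu_T),\qquad f\in H^\infty(\D^n).
\end{equation}
\end{thm}

\begin{lemma}\label{null} Let $T$ be dilatable with $\mu_T(\D^n)=1$. If $(p_i)$ is a sequence of polynomials with $\|p_i\|_\infty\leq1$ and $p_i\to0$ pointwise on $\D^n$, then $\|p_i(T)\|_2\to0$.
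\end{lemma}

\proof Fix $N$, and let $\Pi_j$ be the de la Vall\'ee-Poussin mean in the $j$'th variable. It has norm at most $3$, it fixes the coefficients of degree at most $N$ in $z_j$, and it annihilates those of degree at least $2N$. Write
\[
p_i=\Pi_1\cdots\Pi_np_i+\sum_{j=1}^n(1-\Pi_j)\Pi_1\cdots\Pi_{j-1}p_i.
\]
The first term has bounded degree, and its coefficients tend to $0$ by Montel's theorem. The $j$'th term of the sum is $z_j^N$ times a polynomial of norm at most $4\cdot3^n$. Hence
\[
\limsup_i\|p_i(T)\|_2\leq4\cdot3^n\sum_{j=1}^n\|T_j^N\|_2.
\]
Each $T_j$ is a contraction with $\mu_{T_j}(\D)=1$, so $T_j^N\to0$ strongly by Corollary~\ref{expdecay}. Let $N\to\infty$.\qed

\proof[Proof of Theorem~\ref{Hinf}. ] Every $f\in H^\infty(\D^n)$ is the pointwise limit of its Fej\'er means $p_i$, and $\|p_i\|_\infty\leq\|f\|_\infty$. This gives uniqueness.

Assume first that $T$ is dilatable. By Lemma~\ref{null}, the bounded sequence $(p_i(T))$ is a Cauchy sequence in $L^2(\CM)$. Its limit $f(T)\in\CM$ is the same for every bounded sequence of polynomials converging pointwise to $f$. So $f\mapsto f(T)$ is a contractive homomorphism.

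Suppose that $f_i\to f$ boundedly and pointwise. Choose Fej\'er means $g_i$ of $f_i$ with $\|g_i(T)-f_i(T)\|_2<1/i$ and $|g_i-f_i|<1/i$ on $(1-\frac1i)\overline\D^n$. Then $g_i\to f$ boundedly and pointwise, so $f_i(T)\to f(T)$ in $L^2$. Being bounded in norm, the sequence converges in every $L^q$, $q<\infty$.

To prove \eqref{pushH}, let $\nu_i$ be the joint Brown measure of the commuting pair $(p_i(T),f(T))$. By \eqref{push}, its marginals are $p_i(\mu_T)$ and $\mu_{f(T)}$. By \eqref{push} and \eqref{weyl},
\[
\int_{\C^2}|z-w|^2\,d\nu_i(z,w)\leq\|p_i(T)-f(T)\|_2^2\to0.
\]
Thus $p_i(\mu_T)\to\mu_{f(T)}$ weakly. Since $p_i\to f$ $\mu_T$-almost everywhere, also $p_i(\mu_T)\to f(\mu_T)$ weakly, and \eqref{pushH} follows.

In the general case take $S$ from Theorem~\ref{main}, and put $T'=STS^{-1}$. As $S^{\pm1}\in\CM^\Delta$, Theorem~\ref{known}~(iii) gives $\mu_{T'}=\mu_T$. Define $f(T)=S^{-1}f(T')S$. By \eqref{bound} and H\"older's inequality this homomorphism has the required range and continuity, and $\mu_{f(T)}=\mu_{f(T')}=f(\mu_T)$.\qed

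\end{document}
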